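# Very singular fractional diffusion: a sharp existence criterion, uniqueness from the mass function, and the critical logarithmic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-mass solutions of $\partial_tu+(-\Delta)^s\Phi(u)=0$ when $\Phi(0+)=-\infty$. We give a necessary and sufficient condition on $\Phi$ for existence and compute the least possible rate $\kappa$ of mass loss. Every locally integrable rate $f(t)\ge\kappa$ is attained. A solution that is bounded for positive times is determined by its initial datum and its mass function. For $\partial_tu+(-\Delta)^{1/2}\log u=0$ on the line, the maximal solution loses mass at rate exactly $\pi$ and vanishes at time $\|u_0\|_1/\pi$.

## 1. Introduction

Let $0<s<1$ and let $L=(-\Delta)^s$ be the operator with symbol $|\xi|^{2s}$. We consider
$$\partial_tu+L\Phi(u)=0\quad\text{in }\mathbb R^N\times(0,T),\qquad u(0)=u_0,\tag{1}$$
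where $0\le u_0\in L^1$ and $u_0\not\equiv0$. Throughout, $\Phi:(0,\infty)\to\mathbb R$ is continuous and strictly increasing, and
$$\Phi(0+)=-\infty,\qquad \limsup_{r\to\infty}\Phi(r)/r<\infty .$$
The last condition is no restriction for bounded solutions. We set $\Phi(0)=-\infty$ and $\beta=\Phi^{-1}$. The model cases are $\Phi_0(u)=\log u$ and $\Phi_n(u)=-u^{-n}$ for $n>0$.

Put $L^1_\omega=L^1((1+|x|)^{-N-2s}dx)$. A **solution** is a nonnegative $u\in C([0,T);L^1)$ with $\Phi(u)\in L^1_{\rm loc}((0,T);L^1_\omega)$ that satisfies (1) in distributions. These are the very weak solutions of [V]. We call $u$ **regular** if it is bounded on $\mathbb R^N\times[t_1,t_2]$ whenever $0<t_1<t_2<T$. Its **mass function** is $M_u(t)=\int u(t)$.

### Previous results

Vázquez [V, Theorems 1.1 and 1.2] constructed a positive, global, mass-preserving solution for $N=1$, $\Phi=\Phi_n$, $s>1/2$ and $0\le n<2s-1$. This *limit solution* is the limit, as $\delta\downarrow0$, of the solutions with data $u_0+\delta$. Its maximality is proved among solutions that are assumed to obey comparison with these approximations [V, §9.4].

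In the critical case $(s,n)=(1/2,0)$, he used the explicit solution $2(T-t)/(1+x^2)$ to show that the limit is nontrivial for short times when $u_0\ge c/(1+x^2)$.

Bonforte, Segatti and Vázquez [BSV] proved that for all other $(N,s,n)$ the limit vanishes and there is no nontrivial strong solution. They also gave sufficient conditions for nonexistence for more general $\Phi$.

The critical case, the existence of non-maximal solutions, and general nonlinearities are listed as open in [V, §13]. The later nonlocal work known to me, such as [DEJ, GMP, R, BPQ], concerns nonlinearities that are finite at $0$.

For $s=1$ and the model nonlinearities, solutions with prescribed flux at infinity are classical. See [RV] for the line and [REV, H] for logarithmic diffusion in the plane. That theory is the model for our statements.

### New results

Define $\kappa\in[0,\infty]$ by
$$\kappa=\begin{cases}
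\displaystyle\pi\limsup_{r\downarrow0}\frac{\Phi(r)}{\log r}&\text{if }N=1,\ s=\frac12,\\[2mm]
0&\text{if }N=1,\ s>\frac12\text{ and }\int_0^1|\Phi(r)|^{1/(2s-1)}dr<\infty,\\[1mm]
\infty&\text{in all other cases.}
\end{cases}$$
An **admissible flux** for $u_0$ is a function $f\in L^1_{\rm loc}([0,T))$ with $f\ge\kappa$ and $\int_0^tf<\|u_0\|_1$ for all $t<T$. We write $\operatorname{Var}^+_{[0,t]}$ for the positive variation on $[0,t]$.

**Theorem 1.** Problem (1) has a solution for some $T>0$ if and only if $\kappa<\infty$. More precisely:

**(a)** If $u$ is any solution, then $\kappa<\infty$ and $M_u(t)+\kappa t$ is nonincreasing. In particular $T\le T_*:=\|u_0\|_1/\kappa\in(0,\infty]$.

**(b)** If $\kappa<\infty$, then for every admissible flux $f$ there is a solution $u=S(u_0,f)$ with
$$M_u(t)=\|u_0\|_1-\int_0^tf .$$
If $u_0$ is bounded, then $u\le\|u_0\|_\infty$.

**(c)** Any two regular solutions satisfy
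$$\|(u(t)-v(t))_+\|_1\le\|(u_0-v_0)_+\|_1+\operatorname{Var}^+_{[0,t]}(M_u-M_v).\tag{2}$$
Thus a regular solution is determined by its initial datum and its mass function.

**(d)** The solution $U=S(u_0,\kappa)$, defined on $[0,T_*)$, lies above every regular solution with datum $u_0$.

**Theorem 2.** Let $N=1$ and $\Phi=\Phi_n$. Suppose either that $0\le n<2s-1$, so $\kappa=0$, or that $(s,n)=(1/2,0)$, so $\kappa=\pi$.

**(a)** Every $S(u_0,f)$ is regular. Hence $f\mapsto S(u_0,f)$ is a bijection from the admissible fluxes onto the regular solutions with datum $u_0$ and locally absolutely continuous mass function.

**(b)** If the flux is a constant $c\ge\kappa$, then at each positive time $u=S(u_0,c)$ is locally bounded away from zero. In the critical case, moreover, $u(x,t)=|x|^{-c/\pi+o(1)}$ as $|x|\to\infty$.

**(c)** The limit solution of [V] equals $U$ for $t<T_*$ and vanishes for $t\ge T_*$.

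In the critical case, therefore, every datum has a maximal solution, with mass $\|u_0\|_1-\pi t$. The explicit solution $2(T-t)/(1+x^2)$ has flux $2\pi$. It is not maximal, and the maximal solution with the same datum lives twice as long.

No smoothness, concavity or homogeneity of $\Phi$ is assumed in Theorem 1. For example:

- If $s>1/2$ and $\Phi(r)=-r^{1-2s}|\log r|^{-\gamma}$ near $0$, then solutions on the line exist exactly when $\gamma>2s-1$.
- If $s=1/2$ and $\Phi(r)=-|\log r|^\gamma$ near $0$, then on the line $\kappa=0,\pi,\infty$ for $0<\gamma<1$, $\gamma=1$, $\gamma>1$ respectively.
- If $N>2s$, there is no solution, however slowly $\Phi$ diverges at $0$.

Part (c) of Theorem 1 differs from the local theory. For $s=1$ the fluxes at $+\infty$ and $-\infty$ can be prescribed independently [RV]. For $s<1$ the total flux already determines the solution.

We do not claim uniqueness among non-regular solutions. We also do not determine which mass functions with a singular part occur, although (2) applies to them.

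## 2. Potentials and maximum principles

We use the following Liouville theorem [F]: if $w\in L^1_\omega$ and $Lw=0$ in $\mathbb R^N$, then $w$ is affine.

Except in Section 3, from now on $N=1$ and $s\ge1/2$. Put $X=L^1(\mathbb R)\cap L^\infty(\mathbb R)$. A family in $L^1$ is *tight* if $\int_{|x|>R}|g|\to0$ uniformly over the family as $R\to\infty$.

The fundamental solution, normalized by $La=-\delta_0$, is
$$a(x)=c_s|x|^{2s-1}\quad(s>\tfrac12,\ c_s>0),\qquad a(x)=\tfrac1\pi\log|x|\quad(s=\tfrac12).$$
Set $b=a$ if $s>1/2$, and $b(x)=\frac1\pi\log(1+|x|)$ if $s=1/2$. Then $b$ is even, nonnegative and subadditive, and $b\in L^1_\omega$. The difference $d=a-b$ is nonpositive and belongs to $L^2$. For $g\in L^1$ define
$$\mathcal Ag(x)=\int\big(a(x-y)-b(y)\big)g(y)\,dy .$$

**Lemma 3.**

1. For $g\in L^1$ we have $\mathcal Ag\in L^1_\omega$ and $L\mathcal Ag=-g$. As $|x|\to\infty$, $\mathcal Ag=(\int g+o(1))b+d*g$, where $d*g\in L^2$. If $g\ge0$, then $\mathcal Ag\le b\int g$.
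2. For $g\in X$ we have $|\mathcal Ag|\le\|g\|_1b+C\|g\|_2$. Bounded subsets of $X$ are mapped to equicontinuous families. Also $\mathcal Ag/b\to\int g$ at infinity, uniformly on bounded tight subsets of $X$.
3. If $w\in L^1_\omega$, $w_+\in L^1+L^\infty$ and $Lw=-g\in L^1$, then $w-\mathcal Ag$ is constant.

*Proof.* Subadditivity gives
$$|b(x-y)-b(x'-y)|\le b(x-x'),\qquad |b(x-y)-b(y)-b(x)|\le2\min\{b(x),b(y)\}.$$
Moreover $\|d*g\|_2\le\|d\|_2\|g\|_1$ and $\|d*g\|_\infty\le\|d\|_2\|g\|_2$, and translation is continuous in $L^2$. These facts give the estimates and limits in parts 1 and 2. The identity $L\mathcal Ag=-g$ follows from Fubini's theorem and $L1=0$.

In part 3, $w-\mathcal Ag$ is affine. If its slope were nonzero, then $w-d*g$ would tend to $+\infty$ at one end of the line, because $b=o(|x|)$. This contradicts $w_+\in L^1+L^\infty$. ∎

**Lemma 4.** Let $q\in C(\mathbb R)\cap L^1_\omega$.

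1. If $q\to-\infty$ at infinity, then $Lq\le0$ cannot hold in a neighbourhood of the set of global maximum points of $q$.
2. (Kato's inequality.) If $Lq\in L^1_{\rm loc}$, then $Lq_+\le\mathbf 1_{\{q>0\}}Lq$.
3. Suppose $Lq\le F$ with $F\in X$, and $\limsup_{|x|\to\infty}q/b\le\ell<\infty$. Then the nonnegative measure $\nu=F-Lq$ has total mass at most $\ell+\int F$. In particular $\ell+\int F\ge0$.

*Proof.* A subscript $\eta$ denotes mollification.

1. The maximum points of $q_\eta$ approach the maximum set of $q$ as $\eta\to0$. At these points the singular integral formula gives $(Lq)_\eta=Lq_\eta>0$.

2. Let $\gamma$ be smooth and convex, with $\gamma=0$ on $(-\infty,0]$ and $\gamma'\le1$. Then $L\gamma(q_\eta)\le\gamma'(q_\eta)Lq_\eta$. Let $\eta\to0$, and then let $\gamma'\uparrow\mathbf 1_{(0,\infty)}$.

3. Take $\chi\in C_c$ with $0\le\chi\le1$, and put $\tilde q=q_\eta+\mathcal A(F_\eta-\chi\nu_\eta)$. Then $L\tilde q=-(1-\chi)\nu_\eta\le0$. By part 1, $\tilde q$ does not tend to $-\infty$. Lemma 3 therefore gives $\ell+\int F-\int\chi\nu_\eta\ge0$. Let $\chi\uparrow1$. ∎

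**Lemma 5.** For $c>0$, the function $\beta(-cb(x))$ is integrable near infinity if $c>\kappa$, and is not if $c<\kappa$.

*Proof.* By the layer-cake formula, the question is whether $r\mapsto|\{x:cb(x)<|\Phi(r)|\}|$ is integrable near $0$. For $s>1/2$ this function is a constant multiple of $|\Phi(r)|^{1/(2s-1)}$, which proves the claim.

For $s=1/2$ it equals $2(e^{\pi|\Phi(r)|/c}-1)$. If $c>\kappa$, this is $O(r^{-\alpha})$ for some $\alpha<1$. Conversely, integrability and monotonicity give $re^{\pi|\Phi(r)|/c}\le C$ near $0$, so $\kappa\le c$. ∎

## 3. Necessity: proof of Theorem 1(a)

Let $N$ and $s$ be arbitrary. Fix $0<t_1<t_2<T$, and let $\langle\cdot\rangle$ denote the time average over $(t_1,t_2)$. Integrating the equation gives
$$Lp=g,\qquad p=\langle\Phi(u)\rangle,\qquad g=\frac{u(t_1)-u(t_2)}{t_2-t_1}\in L^1.\tag{3}$$
For every $k\ge0$ there is $C_k$ such that $\Phi(r)\le-k+C_kr$ for all $r$. Since $\langle u\rangle\in L^1$, it follows that $\langle\Phi(u)_+\rangle\in L^1$ and
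$$|\{p\ge-k\}|<\infty\quad\text{for every }k.\tag{4}$$

Suppose $N>2s$. By the Liouville theorem, $p$ is the sum of an affine function and the Riesz potential of $g$. This potential lies in $L^1+L^\infty$, and the affine function is bounded below on a half-space. This contradicts (4).

Hence $N=1$ and $s\ge1/2$. Put $c=\int g$. By Lemma 3, $p=-(c+o(1))b$ up to a function in $L^2$. So (4) forces $c\ge0$.

Take $c<c'<c''$. Outside a set $E$ of finite measure, which we choose to contain a large interval,
$$\langle\Phi(u)_-\rangle=\langle\Phi(u)_+\rangle-p\le c'b .$$
Let $x\notin E$. By Chebyshev's inequality in time, $\Phi(u(x,t))\ge-c''b(x)$ for at least a fraction $1-c'/c''$ of the times. Therefore
$$\langle u\rangle\ge(1-c'/c'')\,\beta(-c''b)\quad\text{outside }E.$$
Since $\beta(-c''b)$ is bounded near infinity and $|E|<\infty$, it is integrable near infinity. Lemma 5 gives $\kappa\le c''$. Letting $c''\downarrow c$, we obtain
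$$\kappa\le\frac{M_u(t_1)-M_u(t_2)}{t_2-t_1}<\infty .$$
Finally, $u>0$ almost everywhere, so the nonincreasing function $M_u$ is positive on $[0,T)$. Thus $T\le T_*$. ∎

For later use, note that the mass inequality needed only (3), $0\le u\in L^1(\mathbb R\times(t_1,t_2))$ and $\Phi(u)\in L^1(t_1,t_2;L^1_\omega)$.

## 4. The elliptic problem with prescribed flux

From now on $\kappa<\infty$. Let $D$ be the set of positive continuous $u\in X$ with $\Phi(u)\in L^1_\omega$ and $L\Phi(u)\in X$. For $u\in D$ put $c(u)=\int L\Phi(u)$. By Lemma 3,
$$\Phi(u)/b\to-c(u)\quad\text{at infinity}.\tag{5}$$

Fix $\rho=\mathbf 1_{[0,1]}$ and $\psi=\mathcal A\rho+C_0$, with $C_0$ chosen so that $\psi\ge1$. For large $K$ define
$$v_K=\beta(-K\psi).$$
By Lemma 5, $v_K\in D$, and $v_K\downarrow0$ in $L^1$ as $K\to\infty$. Also $L\Phi(v_K)=K\rho$.

**Lemma 6.** Let $\tau>0$.

1. If $u,v\in D$, $g=u+\tau L\Phi(u)$ and $\tilde g=v+\tau L\Phi(v)$, then
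$$\|(u-v)_+\|_1\le\|(g-\tilde g)_+\|_1+\tau\,(c(v)-c(u))_+ .$$
2. If $0\le g\in X$ and $\kappa<c<\tau^{-1}\int g$, there is $u\in D$ with
$$u+\tau L\Phi(u)=g,\qquad c(u)=c,\qquad u\le\|g\|_\infty .$$
3. $D$ is dense in the nonnegative cone of $L^1$.

*Proof.* 1. Put $q=\tau(\Phi(u)-\Phi(v))_+$. Kato's inequality gives $Lq\le(g-\tilde g)_+-(u-v)_+$. By (5), $q/b\to\tau(c(v)-c(u))_+$. Apply Lemma 4(3).

2. Put $\Lambda=\|g\|_\infty$ and $m=\int g-\tau c>0$. Choose an increasing homeomorphism $\tilde\beta:\mathbb R\to(0,\Lambda+1)$ that equals $\beta$ on $(-\infty,\Phi(\Lambda)]$. Consider the nonempty closed convex set
$$\mathcal C=\Big\{v\in L^1:\ 0\le v\le\Lambda+1,\ \int v=m\Big\}.$$
For $v\in\mathcal C$ let $q_v=\tau^{-1}\mathcal A(v-g)$. Fix $c'\in(\kappa,c)$. Since $\mathcal Av\le mb$ and $\mathcal Ag/b\to\int g$, we have
$$-C(1+b)\le q_v\le C-c'b,\tag{6}$$
with $C$ independent of $v$.

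By (6) and Lemma 5, the function $\lambda\mapsto\int\tilde\beta(q_v+\lambda)$ is finite, continuous and strictly increasing. It tends to $0$ as $\lambda\to-\infty$ and to $\infty$ as $\lambda\to\infty$, uniformly in $v$. So it equals $m$ at a unique $\lambda_v$, and $\lambda_v$ is bounded on $\mathcal C$. Define $\mathcal Tv=\tilde\beta(q_v+\lambda_v)\in\mathcal C$.

The family $\mathcal T\mathcal C$ is locally equicontinuous and has the integrable majorant $\tilde\beta(C-c'b)$. Hence it is precompact in $L^1$.

If $v_j\to v$ in $\mathcal C$, then also $v_j\to v$ in $L^2$, so $q_{v_j}\to q_v$ pointwise. By dominated convergence, every limit point of $\lambda_{v_j}$ equals $\lambda_v$. Thus $\mathcal T$ is continuous.

Schauder's theorem gives a fixed point $u=\tilde\beta(p)$, where $p=q_u+\lambda_u$. We have $\tau Lp=g-u$, and $p\to-\infty$ at infinity. If $\max u>\Lambda$, then $Lp<0$ near the maximum set of $p$, contradicting Lemma 4(1). Hence $u\le\Lambda$, $p=\Phi(u)$ and $c(u)=c$.

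3. Let $0\le g\in C_c$ and fix a large $K$. The function $\Phi(v_K+g)-\Phi(v_K)$ is in $C_c$. Approximate it uniformly by functions $\phi_j\in C_c^\infty$ with supports in a fixed compact set. For large $j$ the functions $\beta(-K\psi+\phi_j)$ belong to $D$, and they converge to $v_K+g$ in $L^1$. Now let $K\to\infty$. ∎

## 5. Existence: proof of Theorem 1(b)

We use the convergence theorem for implicit schemes ([CE]; [B, Theorem 4.1]), in the following form. Let $B$ be an accretive operator in a Banach space $Y$, let $y_0\in\overline{D(B)}$, and let $F\in L^1(0,T';Y)$. Suppose that for all small $\tau$ the equations
$$y_k+\tau By_k=y_{k-1}+\tau F_k\qquad(k\tau\le T')$$
have solutions, where the step functions with values $F_k$ converge to $F$ in $L^1$. Then the step functions with values $y_k$ converge, locally uniformly on $[0,T')$, to a continuous function with initial value $y_0$.

### Step 1. The scheme

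Assume first that $u_0\in X$. Put $M(t)=\|u_0\|_1-\int_0^tf$ and
$$c_k=\tau+\frac1\tau\int_{(k-1)\tau}^{k\tau}f>\kappa .$$
On any $[0,T']\subset[0,T)$ and for small $\tau$, Lemma 6(2) produces $u_k\in D$ with
$$u_k+\tau L\Phi(u_k)=u_{k-1},\qquad c(u_k)=c_k,\qquad u_k\le\|u_0\|_\infty .$$
Their masses are $\int u_k=M(k\tau)-k\tau^2$. Let $u^\tau$ and $c^\tau$ be the corresponding step functions.

We treat infinity as one additional point. On $Y=L^1\times\mathbb R$ with the sum norm, define
$$B(u,0)=(L\Phi(u),-c(u)),\qquad D(B)=D\times\{0\}.$$
Adding the inequality of Lemma 6(1) to its counterpart with $u,v$ exchanged shows that $B$ is accretive. Our scheme is the implicit scheme for $B$ with $y_k=(u_k,0)$ and $F_k=(0,-c_k)$. By Lemma 6(3), $y_0\in\overline{D(B)}$.

Consequently $u^\tau(t)\to u(t)$ in $L^1$, locally uniformly in $t$. The limit satisfies $u\in C([0,T);L^1)$, $0\le u\le\|u_0\|_\infty$ and $M_u=M$. We denote it by $S(u_0,f)$. Iterating Lemma 6(1) gives
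$$\big\|\big(S(u_0,f)(t)-S(v_0,\tilde f)(t)\big)_+\big\|_1\le\|(u_0-v_0)_+\|_1+\int_0^t(\tilde f-f)_+ .\tag{7}$$

It remains to show that $u$ solves the equation. Fix $t\in(0,T)$ and take $\tau=t/m$ with $m$ a large integer. Pass to a subsequence along which $u^\tau\to u$ almost everywhere. By uniform convergence in $L^1$, all the functions $u_k$ with $0\le k\le m$, for all these $m$, form a bounded tight subset of $X$.

### Step 2. Integrability of $\Phi(u)$

Let $\sigma$ be the positive multiple of $e^{-|x|}$ with integral $M(t)/4$. For large $m$ we have $\int(u_k-\sigma)\ge M(t)/4$. Put
$$w_k=\tau\sum_{j=1}^k\Phi(u_j),\qquad Z_k=w_k+\mathcal A(u_0-\sigma).$$
Since $Lw_k=u_0-u_k$ and $w_k$ is bounded above, Lemma 3(3) shows that $Z_k-\mathcal A(u_k-\sigma)$ is constant. By Lemma 3(2), $Z_k\to+\infty$ at infinity, and its minimum points lie in an interval $[-R,R]$ independent of $k$ and $m$.

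For $k\ge1$, the function $L(-Z_k)=u_k-\sigma$ is continuous. By Lemma 4(1), some minimum point $x_k$ of $Z_k$ satisfies $u_k(x_k)\ge\sigma(x_k)\ge\sigma(R)$. Therefore
$$\min Z_k=Z_{k-1}(x_k)+\tau\Phi(u_k(x_k))\ge\min Z_{k-1}+\tau\Phi(\sigma(R)).$$
Summing gives $Z_m\ge-C$. Hence
$$\int_0^t\Phi(u^\tau)\,d\theta=Z_m-Z_0\ge-C(1+b).$$
Since $\Phi(u^\tau)$ is uniformly bounded above, Fatou's lemma gives $\Phi(u)\in L^1(0,t;L^1_\omega)$.

### Step 3. Passage to the limit

We show that very negative values of $\Phi(u^\tau)$ do not contribute to the limit equation. For large $K$ put
$$Q=\tau\sum_{k=1}^m\big(\Phi(v_K)-\Phi(u_k)\big)_+ .$$
By Kato's inequality,
$$\tau L\big(\Phi(v_K)-\Phi(u_k)\big)_+\le\tau K\rho\,\mathbf 1_{\{u_k<v_K\}}+(v_K-u_{k-1})_+-(v_K-u_k)_+ .$$
Summing, and using $\psi\ge1$, we obtain
$$LQ\le F:=v_K+K\rho\int_0^t\mathbf 1_{\{\Phi(u^\tau)<-K\}}\,d\theta .$$
By (5), $Q/b\to\ell:=\int_0^t(c^\tau-K)_+$. Lemma 4(3) shows that $LQ$ is a measure of total variation at most $2\|F\|_1+\ell$.

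For $\zeta\in C_c^\infty(\mathbb R)$, the scheme gives
$$\int(u_m-u_0)\zeta+\int_0^t\!\!\int\max\{\Phi(u^\tau),-K\psi\}\,L\zeta=\int Q\,L\zeta .$$
Let $m\to\infty$, using dominated convergence on the left. With $E_K=\{\Phi(u)\le-K\}\cap([0,1]\times[0,t])$, we obtain
$$\Big|\int(u(t)-u_0)\zeta+\int_0^t\!\!\int\max\{\Phi(u),-K\psi\}L\zeta\Big|
\le\|\zeta\|_\infty\Big(2\|v_K\|_1+2K|E_K|+\int_0^t(f-K)_+\Big).$$
By Step 2, $K|E_K|\to0$ as $K\to\infty$. The other two terms on the right also tend to $0$. Thus
$$L\int_0^t\Phi(u)\,d\theta=u_0-u(t)\qquad\text{for every }t<T,$$
and $u$ is a solution.

### Step 4. Unbounded data

On any $[0,T']\subset[0,T)$, the solutions $u^j=S(\min\{u_0,j\},f)$ are defined for all $j\ge j_0$. By (7), they increase and converge in $C([0,T'];L^1)$ to some $u$. Since
$$\Phi(u^{j_0})\le\Phi(u^j)\le Cu,$$
dominated convergence shows that $u$ is a solution. It has the required mass function, and we define $S(u_0,f)=u$. Inequality (7) passes to the limit. ∎

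## 6. Uniqueness: proof of Theorem 1(c) and (d)

A very weak solution need not have an integrable time derivative, so we cannot apply Kato's inequality directly to the difference of two solutions. We prove a maximum principle for time-integrated potentials instead.

In the proof, the maximum of a function is replaced by the value of a weighted equilibrium problem, in the sense of [ST]. The key bound (9) is of Lewy–Stampacchia type.

Let $\mathcal P$ be the set of bounded, compactly supported probability densities on $\mathbb R$.

**Lemma 7.** Let $z$ be measurable, with $\{z(t):0\le t\le t_1\}$ bounded and tight in $X$. Let $h\in L^1(0,t_1;L^1_\omega)$ and $W(t)=\int_0^th$. Assume that:

- $W(t)-\mathcal Az(t)$ is constant in $x$ for each $t$;
- $h\le0$ almost everywhere on $\{z\le0\}$;
- $\int z(t)\le\varepsilon$ for all $t$, where $\varepsilon>0$.

Then for every $\varphi\in\mathcal P$,
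$$\int W(t_1)\varphi\le C_\varphi\,\varepsilon+3\int_0^{t_1}\!\!\int_0^1h_+\mathbf 1_{\{0<z<3\varepsilon\}}\,dx\,dt,\tag{8}$$
where $C_\varphi$ depends only on $\varphi$ and $s$. In particular, if $\int z(t)\le0$ for all $t$, then $W\le0$.

*Proof.* Put
$$V(t)=\varepsilon^{-1}W(t)-3\mathcal A\rho,\qquad G(t)=3\rho-\varepsilon^{-1}z(t).$$
Then $V(t)+\mathcal AG(t)$ is constant in $x$, $LV=G$, and $\int G(t)\ge2$. Define
$$\mathcal E_t(\mu)=\int V(t)\mu+\frac12\iint a(x-y)\mu(x)\mu(y)\,dx\,dy,\qquad J(t)=\sup_{\mu\in\mathcal P}\mathcal E_t(\mu).$$
We claim that, for some $R$ independent of $t$, the supremum is attained at a density $\mu_t$ satisfying
$$\mu_t\le G(t)_+\mathbf 1_{[-R,R]}.\tag{9}$$

*Choice of $R$.* Let $\mu\in\mathcal P$ with $\mu\le G(t)_+$. The function $V(t)+a*\mu$ differs by a constant from $\mathcal A\mu-\mathcal AG(t)$. By Lemma 3, the latter is at most $C-b/2$ everywhere and at least $-C$ at the origin, with $C$ independent of $t$ and $\mu$. So we can choose $R$ such that all maximum points of all these functions lie in $(-R,R)$. By tightness, we can also arrange that $\int_{-R}^RG(t)\ge1$ for all $t$.

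*Proof of the claim.* The probability densities satisfying (9) form a nonempty, convex, weakly compact set $\mathcal K\subset L^2(-R,R)$. Since $a(x-y)\in L^2([-R,R]^2)$, the functional $\mathcal E_t$ is weakly continuous on $\mathcal K$. Let $\mu_t$ maximize it there, and put $q=V(t)+a*\mu_t$. The first variation shows that $\mu_t$ maximizes $\int q\mu$ over $\mathcal K$.

Let $\lambda$ be the essential infimum of $q$ on $\{\mu_t>0\}$. Then $\mu_t=G(t)_+$ almost everywhere on the open set $\{q>\lambda\}\cap(-R,R)$. Otherwise, for some $\eta>0$, we could increase $\int q\mu$ by moving mass from $\{q<\lambda+\eta\}$ to $\{q>\lambda+\eta\}$.

On this open set, $Lq=G(t)-\mu_t\le0$. Lemma 4(1) and the choice of $R$ exclude $\max q>\lambda$. Hence $q=\max q$ almost everywhere on $\{\mu_t>0\}$.

Now take any $\mu\in\mathcal P$ and put $\nu=\mu-\mu_t$. Since $\int\nu=0$,
$$\mathcal E_t(\mu)-\mathcal E_t(\mu_t)=\int q\nu-\frac1{4\pi}\int|\xi|^{-2s}|\hat\nu(\xi)|^2d\xi\le0 .$$
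This proves the claim.

*Evolution of $J$.* For all $t,t'$,
$$J(t)-J(t')\le\mathcal E_t(\mu_t)-\mathcal E_{t'}(\mu_t)=\varepsilon^{-1}\int\big(W(t)-W(t')\big)\mu_t .$$
By (9), the densities $\mu_t$ are uniformly bounded and supported in $[-R,R]$. Hence $J$ is absolutely continuous. For almost every $t$, both $J$ and $W:[0,t_1]\to L^1(-R,R)$ are differentiable at $t$, and then $\varepsilon J'(t)\le\int h(t)\mu_t$.

Where $h>0$ we have $z>0$, and there (9) gives $\mu_t\le3\rho\,\mathbf 1_{\{z<3\varepsilon\}}$. Thus $\varepsilon(J(t_1)-J(0))$ is at most the last term of (8).

Since $W(0)=0$, the finite number $J(0)$ depends only on $s$. Also $J(t_1)\ge\mathcal E_{t_1}(\varphi)\ge\varepsilon^{-1}\int W(t_1)\varphi-C_\varphi$. This proves (8).

For the last assertion, let $\varepsilon\downarrow0$ and use dominated convergence. The same argument applies at every time up to $t_1$. ∎

**Proof of Theorem 1(c).** It suffices to prove (2) with initial time $t_0>0$ and then let $t_0\downarrow0$. After a time shift, we may therefore assume that $u$ and $v$ are bounded on $\mathbb R\times[0,t]$ and that $\Phi(u),\Phi(v)\in L^1(0,t;L^1_\omega)$.

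We approximate $u$ by the solutions of Section 5. By part (a), $H(\theta)=M_u(\theta)+\kappa\theta$ is continuous and nonincreasing. Extend it by $H(0)$ for $\theta<0$, and set
$$M_j(\theta)=j\int_{\theta-1/j}^{\theta}H-\kappa\theta,\qquad f_j=-M_j' .$$
Then $M_j(0)=M_u(0)$, $f_j\ge\kappa$, and $M_u\le M_j\le M_u+\varepsilon_j$ on $[0,t]$ for some positive $\varepsilon_j\to0$. So $f_j$ is admissible. Put
$$u^j=S(u_0,f_j),\qquad W_j(\theta)=\int_0^\theta\big(\Phi(u^j)-\Phi(u)\big).$$
By Lemma 3(3), applied to each solution separately, $W_j=\mathcal A(u^j-u)+\lambda_j(\theta)$.

Lemma 7 with $z=u-u^j$ gives $W_j\ge0$. With $z=u^j-u$ it gives
$$\int W_j(t)\varphi\le C_\varphi\varepsilon_j+3\int_0^t\!\!\int_0^1\big(\Phi(u+3\varepsilon_j)-\Phi(u)\big)\longrightarrow0 .$$
Thus $W_j(t)\to0$ in $L^1_{\rm loc}$.

Since $|W_j(t)-\lambda_j(t)|\le C(1+b)$, the constants $\lambda_j(t)$ are bounded, and $W_j(t)\to0$ in $L^1_\omega$. Consequently $u^j(t)-u(t)=-LW_j(t)\to0$ in distributions.

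Construct $v^j=S(v_0,\tilde f_j)$ in the same way. The function $\tilde f_j-f_j$ is the convolution of the measure $d(M_u-M_v)$ with $j\mathbf 1_{[0,1/j]}$. So (7) gives
$$\|(u^j(t)-v^j(t))_+\|_1\le\|(u_0-v_0)_+\|_1+\operatorname{Var}^+_{[0,t]}(M_u-M_v).$$
The left side is lower semicontinuous under convergence in distributions. This proves (2). ∎

**Proof of Theorem 1(d).** Let $u$ be a regular solution with datum $u_0$, and fix $t<T\le T_*$. For large $j$, the bounded solution $U^j=S(\min\{u_0,j\},\kappa)$ exists beyond time $t$. By (a), $M_u-M_{U^j}$ is nonincreasing. Hence (2) gives
$$\|(u(t)-U^j(t))_+\|_1\le\|(u_0-j)_+\|_1 .$$
Let $j\to\infty$. ∎

## 7. The model nonlinearities: proof of Theorem 2

We first apply the scaling argument of Bénilan and Crandall [BC]. Let $u=S(u_0,c)$ with $c$ constant and $u_0$ bounded. For $\lambda>1$, the function $\lambda u(x,\lambda^{-1-n}t)$ is a bounded solution with datum $\lambda u_0$ and flux $c\lambda^{-n}\le c$. By (2), it lies above $u$. It follows that
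$$u(\theta)\ge(\theta/t)\,u(t)\qquad(0<\theta<t).\tag{10}$$
By approximation, (10) holds for all integrable data.

### Proof of (a)

By (7), $S(u_0,f)\le U$. In view of (10), regularity follows once we show that $U(t)\in L^\infty$ for each $t\in(0,T_*)$.

For $k>0$ and $0\le t_0<t$, put
$$Q=\int_{t_0}^t(\Phi(U)-\Phi(k))_+\,d\theta,\qquad g=(U(t_0)-k)_+ .$$
In the scheme, Kato's inequality gives
$$\tau L(\Phi(u_j)-\Phi(k))_+\le(u_{j-1}-k)_+-(u_j-k)_+ .$$
The function $r\mapsto(\Phi(r)-\Phi(k))_+$ is Lipschitz with constant $Ck^{-1-n}$. We can therefore sum and pass to the limit, first in the scheme and then in the data. This gives $LQ\le g$ and $\|Q\|_1\le Ctk^{-1-n}\|u_0\|_1$. If $\Gamma_\lambda$ is the nonnegative integrable kernel of $(\lambda+L)^{-1}$, then
$$Q\le\Gamma_\lambda*(g+\lambda Q).\tag{11}$$

*Case $s>1/2$.* Fourier inversion gives $\|\Gamma_\lambda\|_\infty\le C\lambda^{1/(2s)-1}$. Take $t_0=0$ and $\lambda=k^{1+n}/t$. Then (11) yields
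$$Q\le C\|u_0\|_1\lambda^{1/(2s)-1}.$$
On $\{U(t)\ge4k\}$, inequality (10) gives $Q\ge\frac t2(\Phi(2k)-\Phi(k))\ge k/(C\lambda)$. If this set has positive measure, then
$$k^{2s-1-n}\le C\|u_0\|_1^{2s}/t .$$
Hence $U(t)$ is bounded.

*Case $(s,n)=(1/2,0)$.* We use the exponential integrability argument of Brezis and Merle [BM]. Here
$$\Gamma_1(x)=\frac1\pi\int_0^\infty\frac{re^{-r}}{r^2+x^2}\,dr\le\frac1\pi\log_+\frac1{|x|}+C,\qquad\Gamma_1\in L^2 .$$
Also $Q\in L^2$, because $(\log_+r)^2\le Cr$. So $\Gamma_1*Q$ is bounded.

Take $t_0=0$, and choose $k$ so large that $\gamma=\|g\|_1<\pi t/2$. By (10), $Q\ge t\log(U(t)/k)-t$. Then (11) gives $U(t)\le C\exp(\Gamma_1*g/t)$. If $\gamma=0$, this is a bound for $U(t)$. Otherwise, Jensen's inequality gives
$$U(x,t)^2\le C\int\max\{1,|x-y|^{-2\gamma/(\pi t)}\}\,\frac{g(y)}\gamma\,dy .$$
The right side belongs to $L^1+L^\infty$. Since $U(t)\in L^1$, we conclude that $U(t)\in L^2$ for every $t\in(0,T_*)$.

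Now take $t_0=t/2$ and $k=1$. Then $g\in L^2$, so $Q$ is bounded by (11). By (10), $Q\ge\frac t2\log(U(t)/2)$. Hence $U(t)$ is bounded.

The bijection now follows from Theorem 1(a)–(c).

### Proof of (b)

For $0<t<t'<T$, inequality (10) gives
$$\Phi\Big(\frac{t'}t\,u(t)\Big)\ge\frac1{t'-t}\int_t^{t'}\Phi(u)\,d\theta,\qquad
\Phi\Big(\frac{u(t)}2\Big)\le\frac2t\int_{t/2}^t\Phi(u)\,d\theta .$$
By (3), regularity and Lemma 3, both right sides are continuous functions of $x$ and equal $-(c+o(1))b$ at infinity. Both assertions follow.

### Proof of (c)

Let $u_\delta$ be the solution of the nonsingular problem with datum $u_0+\delta$. We use its standard properties, recorded in [V, §2.1] and [BSV, §3]:

- The function $u_\delta-\delta$ is nonnegative and belongs to $C([0,\infty);L^1)$.
- Its evolution is an order-preserving $L^1$-contraction semigroup that conserves mass and does not increase the supremum norm.
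- $u_\delta$ decreases as $\delta\downarrow0$.

The limit solution is $\bar u=\lim_{\delta\downarrow0}u_\delta$. By contraction, Fatou's lemma and (7), it suffices to consider $u_0\in X$.

Let $t<T_*$. We apply Lemma 7 with $z=U+\delta-u_\delta$ and $h=\Phi(U)-\Phi(u_\delta)$. Its first hypothesis holds by Lemma 3(3), the second by monotonicity of $\Phi$, and $\int z(\theta)=-\kappa\theta\le0$. We obtain
$$\int_0^t\Phi(u_\delta)\ge\int_0^t\Phi(U).$$
By monotone convergence, $\Phi(\bar u)\in L^1(0,t;L^1_\omega)$ and $L\int_0^t\Phi(\bar u)=u_0-\bar u(t)$. By Fatou's lemma, $\bar u(t)$ is bounded in $X$. Moreover
$$W(t):=\int_0^t\big(\Phi(\bar u)-\Phi(U)\big)=\mathcal A\big(\bar u(t)-U(t)\big)+\lambda(t)\ge0 .$$
Dividing by $b$ and letting $|x|\to\infty$ gives $\int\bar u(t)\ge\|u_0\|_1-\kappa t$. The argument of Section 3, applied on $(0,t)$, gives the opposite inequality.

Thus $\bar u$ has the same mass function as $U$, and it is continuous in time as a distribution. Take smooth cutoffs $\zeta_R\uparrow1$. Dini's theorem, applied to $\int\bar u(\theta)(1-\zeta_R)$, shows that $\{\bar u(\theta):0\le\theta\le t\}$ is tight. Lemma 7 with $z=\bar u-U$ now gives $W\le0$. Hence $W=0$, and $\bar u=U$ on $[0,T_*)$.

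Finally, let $t_1<T_*\le t$ and $k>\delta$. Contraction against the solution starting from $\min\{u_\delta(t_1),k\}$ gives
$$\|(u_\delta(t)-k)_+\|_1\le\|(u_\delta(t_1)-k)_+\|_1 .$$
Letting $\delta\downarrow0$, we get $\|(\bar u(t)-k)_+\|_1\le M_U(t_1)$. Now let $t_1\uparrow T_*$ and $k\downarrow0$. This gives $\bar u(t)=0$. ∎
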